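\documentclass[letterpaper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newcommand{\dbar}{\bar\partial}
\newcommand{\HH}{\mathcal H}
\newcommand{\UU}{\mathcal U}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\avg}{\operatorname{avg}}

\begin{document}

\begin{abstract}
Rubinstein and Zelditch conjectured that a geodesic in the space of K\"ahler metrics is recovered from its Cauchy data by Toeplitz quantisation, for as long as it exists. We disprove this using geodesic rays that are dual to the Hele-Shaw flow. First, on every polarised manifold a generic K\"ahler metric is the starting point of a non-trivial smooth ray whose quantisation is a trivial ray, so the conjecture fails at every positive time. Second, on $\PP^n$ it fails for real-analytic data, even if the Toeplitz operator is given the usual lower order correction.
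\end{abstract}

\title[The Hele-Shaw flow and quantisation of the Cauchy problem]{The Hele-Shaw flow and the quantisation of the Cauchy problem for the Complex Monge-Amp\`ere Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this paper we disprove the conjecture of Rubinstein--Zelditch \cite{RZI} that the Cauchy problem for the Homogeneous Complex Monge-Amp\`ere Equation (HCMA) is solved by Toeplitz quantisation. The counterexamples come from the duality between the HCMA and the Hele-Shaw flow found by Ross--Witt Nystr\"om \cite{RW,RWApp}. First, we show that with smooth data the conjecture fails on every polarised manifold and at every positive time. Second, we show that it fails with real-analytic data, where it was known to hold for a short time.

\subsection{The quantisation conjecture}

Let $X$ be a compact connected complex manifold of dimension $n\ge1$, and $L$ a hermitian line bundle whose local weights are potentials for a K\"ahler form $\omega$. Let $\HH$ be the set of $\phi\in C^\infty(X)$ with $\omega_\phi:=\omega+i\partial\dbar\phi>0$. Given $\phi\in\HH$ and a real $f\in C^\infty(X)$, the Cauchy problem asks for a smooth path $\phi_s$ in $\HH$ with
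\begin{equation}\label{eq:cauchy}
\ddot\phi_s=|\partial\dot\phi_s|^2_{\omega_{\phi_s}},\qquad \phi_0=\phi,\qquad \dot\phi_0=f .
\end{equation}
This is the geodesic equation in $\HH$, and is equivalent to the HCMA on the product of $X$ and a strip \cite{Semmes}.

For sections of $L^N$ put $\langle u,v\rangle_\phi=\langle u,v\rangle e^{-N\phi}$ and $(u,v)_\phi=\int_X\langle u,v\rangle_\phi\,\omega_\phi^n$. The Toeplitz operator $T_N$ on $H^0(X,L^N)$ is defined by
\begin{equation}\label{eq:toeplitz}
(T_Nu,v)_\phi=\int_X f\,\langle u,v\rangle_\phi\,\omega_\phi^n .
\end{equation}
Let $u_j$ be an orthonormal basis of eigensections, with eigenvalues $\lambda_j$, and set
\begin{equation}\label{eq:Q}
Q_N(s,z)=\frac1N\log\sum_je^{sN\lambda_j}|u_j(z)|_\phi^2,\qquad Q_\infty=\lim_{l\to\infty}\Big(\sup_{N\ge l}Q_N\Big)^*,
\end{equation}
where the star denotes upper semicontinuous regularisation. The sum is the kernel of $e^{sNT_N}$ on the diagonal, and $Q_\infty$ is called the \emph{quantum analytic continuation potential}.

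\begin{conjecture}(Rubinstein--Zelditch \cite{RZI})
For as long as \eqref{eq:cauchy} has a solution, that solution is $\phi+Q_\infty(s,\cdot)$.
\end{conjecture}

Here is a first form of our main result.

\begin{customthm}{A}\label{thm:A}
Let $(X,L)$ be any polarised manifold. For every $\phi$ in a residual subset of $\HH$ there is a non-constant $f\in C^\infty(X)$ such that \eqref{eq:cauchy} has a smooth solution for all $s\ge0$, and yet
$$Q_\infty(s,z)=s\max_Xf\quad\text{for all } s\ge0 \text{ and } z\in X.$$
\end{customthm}

So the quantum potential retains nothing of $f$ except its maximum. It has the wrong initial velocity, and therefore does not solve \eqref{eq:cauchy} on any interval, even weakly.

The conjecture was modelled on the boundary value problem, where quantisation always converges to the weak geodesic by work of Phong--Sturm \cite{PhongSturm} and Berndtsson \cite{Berndtsson} (see \cite{Darvas} for a survey of these geodesics). For the Cauchy problem there are two positive results. Rubinstein--Zelditch proved the conjecture for toric data \cite{RZI}, and went on to study the lifespan of solutions \cite{RZII,RZIII}. Deleporte--Zelditch \cite{DZ} proved convergence for real-analytic data and short time. We know of no earlier counterexample.

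Theorem \ref{thm:A} is really a statement about how slowly eigensections decay in the classically forbidden region. In this respect the closest earlier work is that of Christ \cite{Christ}, who showed that the Bergman kernel of a smooth metric need not decay exponentially off the diagonal, and of Deleporte \cite{Deleporte}, who proved fractional exponential decay of Toeplitz eigensections. The additional difficulty here is that $f$ cannot be chosen freely, since for a dense set of Cauchy data \eqref{eq:cauchy} has no smooth solution at all \cite{RZIII}.\medskip

It is the Hele-Shaw flow that supplies enough solutions. For a point $p\in X$ let $\psi_t$ be the largest $\omega$-plurisubharmonic function below $\phi$ with Lelong number at least $t$ at $p$. The sets $\Omega_t=\{\psi_t<\phi\}$ form the Hele-Shaw flow, and we write $H(z)$ for the time at which the flow reaches $z$. By the duality of \cite{RW} the Legendre transform $\sup_t(\psi_t+ts)$ is a weak geodesic ray with initial velocity $H$. It is observed in \cite{RWApp} that on $\PP^1$ this ray is smooth when the flow is smooth and simply connected, and that such flows can be prescribed almost at will. So there are as many smooth rays as there are smooth metrics, with no symmetry or analyticity required.

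We use the rays
\begin{equation}\label{eq:legendre}
\phi_s=\sup_t\,(\psi_t+sF(t)),\qquad \dot\phi_0=F(H),
\end{equation}
with $F$ concave and non-decreasing. If $F$ is constant after a short time then only the flow near $p$ matters, and there it is regular in every dimension \cite{RWTub}. In Section \ref{sec:rays} we construct these rays directly. Every $\phi_*\in\HH$ then has a neighbourhood $\UU$ carrying a family of Cauchy data $(\phi,f_\phi)$, $\phi\in\UU$, with smooth solutions for all $s\ge 0$. We call this a \emph{local Hele-Shaw family}.

\begin{customthm}{B}\label{thm:B}
In a local Hele-Shaw family, the set of $\phi\in\UU$ for which the Cauchy data $(\phi,f_\phi)$ have $Q_\infty(s,\cdot)\equiv s\max f_\phi$ for all $s\ge0$ is residual.
\end{customthm}

The idea of the proof is to use Baire's theorem to make the decay of eigensections uniform on an open set of potentials, and then to differentiate with respect to the potential. The linearised Hele-Shaw flow gives an explicit operator $\LL$ which must nearly annihilate a product of two holomorphic sections. A Dirichlet principle on the Hele-Shaw domains shows that $\LL$ is injective.

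\subsection{Real-analytic data}

One might hope to save the conjecture by assuming analyticity, or by quantising more carefully. For $\kappa\in\mathbb R$ define $T_N^\kappa$ and $Q_N^\kappa$ by replacing $f$ in \eqref{eq:toeplitz} with
$$f+\frac\kappa N\Delta f,\qquad \Delta=g^{j\bar k}\partial_j\partial_{\bar k},$$
where $g$ is the metric of $\omega_\phi$. The conjecture as stated has $\kappa=0$. The other natural choice is $\kappa=-1$, which is what one gets by differentiating the inner product $(\cdot,\cdot)_{\phi_s}$ at $s=0$.

\begin{customthm}{C}\label{thm:C}
Let $(X,L)=(\PP^n,\mathcal O(1))$ with the Fubini-Study metric, and let $\kappa\in\mathbb R$. There are real-analytic Cauchy data $(\phi,f)$, with $\phi$ arbitrarily close to $0$ in $C^\infty$, such that \eqref{eq:cauchy} has a smooth solution for all $s\ge0$, and such that at some point $p$
$$\limsup_{N\to\infty}Q^\kappa_N(s,p)>\phi_s(p)-\phi(p)\quad\text{for all large }s.$$
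\end{customthm}

By Hartogs' lemma $Q_N^\kappa(s,\cdot)$ then fails to converge to $\phi_s-\phi$ even in $L^1$. Thus the short time in the theorem of Deleporte--Zelditch cannot be replaced by the lifespan of the geodesic.

\section{The Hele-Shaw Flow and Geodesic Rays}\label{sec:rays}

\subsection{Harmonic discs}

We need to know how the rays depend on $\phi$, so we build them from their foliations. The following is a local form of Donaldson's openness theorem \cite{Donaldson}, whose method goes back to Lempert \cite{Lempert}. We include a proof in the Appendix. Let $B_R\subset\mathbb C^n$ be the ball of radius $R$.

\begin{proposition}\label{prop:discs}
There are $k_0$, $\epsilon_0>0$ and $c_0>0$ with the following property. Let $\varrho(\zeta,z)=|z|^2+\Psi(\zeta,z)$, where $\Psi\in C^\infty(S^1\times\overline B_3)$ is real and $\|\Psi\|_{C^{k_0}}<\epsilon_0$.
\begin{enumerate}
\item For $x\in B_2$ there is a unique holomorphic disc $h_x$ with $h_x(0)=x$ and $\|h_x-x\|_{H^1(S^1)}\le c_0$ such that $\varrho_z(\zeta,h_x(\zeta))$ extends holomorphically to $\DD$. The map $(x,\tau)\mapsto(h_x(\tau),\tau)$ is a diffeomorphism from $B_2\times\overline\DD$ onto its image.
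\item Let $\Phi$ be the function on this image which on the graph of each $h_x$ is the harmonic extension of $\varrho$. Then $\Phi$ is smooth and strictly plurisubharmonic in $z$, and the graphs are tangent to the kernel of $i\partial\dbar\Phi$.
\item If $\Psi$ is replaced by $\Psi+\epsilon\Psi'$, then on each graph $\partial_\epsilon\Phi$ is the harmonic extension of $\Psi'$.
\item For each $l$ there is a $k$ such that the derivatives of $h$ and $\Phi$ up to order $l$, in all variables including $\epsilon$, are bounded in terms of $\|\Psi\|_{C^k}$ and $\|\Psi'\|_{C^k}$. Moreover $h_x-x$ and $\Phi-|z|^2$ are small in $C^l$ when $\Psi$ is small in $C^k$. If $\Psi$ is real-analytic then so is $h_x(\zeta)$ on $B_2\times S^1$.
\end{enumerate}
\end{proposition}

\subsection{The flow}

We use this in two settings. In both we take the twisted boundary data $\phi(\zeta z)$ of \cite{RW}.\medskip

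\emph{The local case.} Fix $\phi_*\in\HH$ and $p\in X$. By rescaling a chart we find coordinates centred at $p$ and a constant $r>0$ such that $\omega_{\phi_*}$ has a potential on $\overline B_3$ of the form $r^2(|z|^2+\psi_*)$, with $\psi_*$ as small as we wish in $C^{k_0}$. Let $\UU$ be a small $C^{k_0}$-ball about $\phi_*$ in $\HH$. For $\phi\in\UU$ the function $\rho=r^2(|z|^2+\psi_*)+\phi-\phi_*$ is a potential for $\omega_\phi$. Apply Proposition \ref{prop:discs} to $r^{-2}\rho(\zeta z)$, and multiply the resulting $\Phi$ by $r^2$.\medskip

\emph{The projective case.} Let $X=\PP^n$ with the Fubini-Study form, let $p=0\in\mathbb C^n\subset\PP^n$, and let $\UU$ be a small $C^{k_0}$-ball about $0$. Put $\rho=\log(1+|z|^2)+\phi$. Cover $X$ by finitely many rescaled charts as above, and in each apply Proposition \ref{prop:discs} to a potential of $\omega$ plus $\phi(\zeta z)$. The condition on the discs does not depend on the chart or on the local potential, and the discs are nearly constant. So by uniqueness the local solutions agree. We get discs $h_x$ for all $x\in X$, and a solution $\Phi$ over the whole of $X\times\overline\DD$, which we write as a potential in the affine chart.\medskip

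In either case put $\gamma_x(\tau)=\tau h_x(\tau)$ and $\Gamma(x)=\gamma_x(1)$. Uniqueness gives $\gamma_p\equiv p$ and $\gamma_{e^{i\theta}x}(\tau)=\gamma_x(e^{i\theta}\tau)$. The function $\Phi(z/\tau,\tau)$, restricted to the graph of $\gamma_x$, is the harmonic extension of $\rho\circ\gamma_x$. It is therefore independent of $\arg\tau$, and we may define
$$\phi_s^\circ(z)=\Phi(z/\tau,\tau)-\rho(z)+\phi(z),\qquad s=-\log|\tau|^2,\qquad H=\dot\phi_0^\circ .$$
This is defined at the points $(z,s)=(\gamma_x(e^{-s/2}),s)$. In the projective case it extends smoothly to $X\times[0,\infty)$. When $n=1$ the $\gamma_x$ are the Riemann maps of the Hele-Shaw domains $\{H<t\}$ \cite{RW}, although we shall not need this.

We write $\langle\nabla\alpha,\nabla\beta\rangle=\frac12g^{j\bar k}(\alpha_j\beta_{\bar k}+\beta_j\alpha_{\bar k})$, so that $\int\alpha\,\Delta\beta\,\omega_\phi^n=-\int\langle\nabla\alpha,\nabla\beta\rangle\,\omega_\phi^n$.

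\begin{lemma}\label{lem:flow}\
\begin{enumerate}
\item $\phi^\circ_s$ is a smooth solution of the geodesic equation with $\phi_0^\circ=\phi$. We have $\phi_s^\circ(p)=\phi(p)$, and $\dot\phi_s^\circ(\gamma_x(e^{-s/2}))$ is independent of $s$.
\item The diffeomorphism $\Gamma$ carries the rotation $x\mapsto e^{i\theta}x$ to a circle action that preserves $H$ and $\omega_\phi$. Its generator is $\partial_\theta=iD$, where
\begin{equation}\label{eq:D}
D=g^{j\bar k}(H_{\bar k}\partial_j-H_j\partial_{\bar k}).
\end{equation}
\item Let $|D|$ multiply the $m$-th Fourier component for this action by $|m|$. If $\phi$ is varied in the direction $\eta$, then the variation of $H$ is
\begin{equation}\label{eq:deltaH}
\delta H=\langle\nabla\eta,\nabla H\rangle-\tfrac12|D|\eta .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Put $w=-\log\tau$, so $s=w+\bar w$. The form $\omega+i\partial\dbar\phi^\circ$ in the variables $(z,w)$ is positive in $z$ and has the graphs of the $\gamma_x$ in its kernel. Its degeneracy is the geodesic equation, and the kernel is $dz^j/dw=-g^{j\bar k}\dot\phi^\circ_{\bar k}$. Along it the derivative of $\dot\phi^\circ$ is $\ddot\phi^\circ-|\partial\dot\phi^\circ|^2=0$. With $\gamma_p\equiv p$ this gives (1). On $|\tau|=1$ the kernel equation reads $\tau(\gamma_x^j)'(\tau)=g^{j\bar k}H_{\bar k}$. So the action is the Hamiltonian flow of $H$, which gives (2).

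For (3), let $\eta_m$ be the Fourier components of $\eta$. By Proposition \ref{prop:discs}(3),
$$\delta\phi_s^\circ(\gamma_x(e^{-s/2}))=\sum_me^{-|m|s/2}\eta_m(\Gamma(x)).$$
The derivative of the left side at $s=0$ is $\delta H-\langle\nabla\eta,\nabla H\rangle$, and that of the right side is $-\frac12|D|\eta$.
\end{proof}

By Proposition \ref{prop:discs}(4), after increasing $k_0$ and making $\psi_*$ and $\UU$ smaller, we may assume the following in the local case. Here $\epsilon_1$ is a small dimensional constant to be fixed in Section \ref{sec:dirichlet}.
\begin{equation}\label{eq:close}
\parbox{0.85\textwidth}{The pullbacks by $\Gamma$ of $r^{-2}H$, of $r^{-2}g$ and of the complex structure are within $\epsilon_1$ of $|x|^2$, of the Euclidean metric and of the standard complex structure in $C^4(B_2)$.}
\end{equation}
Since $H(p)=0$ and $dH(p)=0$, the set $\{H\le2r^2\}$ is then compact, its sublevel sets are convex in the coordinate $x$, and $p$ is the only critical point of $H$.

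In the projective case $H$ is close to $|z|^2/(1+|z|^2)$. If $\phi$ is real-analytic then so is $\Gamma$. Hence so is the circle action, and by \eqref{eq:D} so is $H$.

\subsection{Changing the speed}

In the local case fix a smooth concave $F$ with $F(0)=0$, such that $F'>0$ on $[0,r^2)$ and $F$ is constant on $[r^2,\infty)$. In the projective case take $F(t)=t-t^2/4$, so that $F'>0$ on the range of $H$. Set
$$f=f_\phi=F(H).$$
In the local case we extend $f$ to $X$ by the constant $\max f=F(r^2)$. The pairs $(\phi,f_\phi)$, $\phi\in\UU$, form the \emph{local} (respectively \emph{projective}) \emph{Hele-Shaw family}. The next lemma is a direct construction of \eqref{eq:legendre}.

\begin{lemma}\label{lem:ray}
For $\phi\in\UU$ the Cauchy problem with data $(\phi,f_\phi)$ has a smooth solution on $X\times[0,\infty)$, and $\phi_s(p)=\phi(p)$.
\end{lemma}

\begin{proof}
For fixed $(z,s)$ consider the equation
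\begin{equation}\label{eq:sigma}
\sigma-sF'(\dot\phi^\circ_\sigma(z))=0 .
\end{equation}
In the projective case we let $\sigma$ range over $[0,\infty)$. In the local case we assume $H(z)<2r^2$, and let $\sigma$ range over the largest interval $[0,\sigma_*)$ on which $\dot\phi_\sigma^\circ(z)$ is defined and less than $2r^2$. If $\sigma_*$ is finite then $\dot\phi_\sigma^\circ(z)\to2r^2$ as $\sigma\to\sigma_*$, by Lemma \ref{lem:flow}(1) and compactness. So in all cases the left side of \eqref{eq:sigma} is non-positive at $0$ and is eventually positive. Its derivative is $J=1+b\,\ddot\phi^\circ\ge1$, where $b=-sF''\ge0$. Hence there is a unique root $\sigma(z,s)$, and it is smooth. Put
$$\phi_s=\phi_\sigma^\circ+sF(\dot\phi_\sigma^\circ)-\sigma\dot\phi_\sigma^\circ .$$
In the local case this is $\phi+s\max f$ wherever $H\ge r^2$, so it extends to $X$.

By \eqref{eq:sigma} we have $\partial\phi_s=(\partial\phi^\circ)_\sigma$ and $\dot\phi_s=F(\dot\phi_\sigma^\circ)$, and also $\dot\sigma=F'/J$ and $\dbar\sigma=-b\,\dbar\dot\phi^\circ/J$. Therefore
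$$\omega_{\phi_s}=\omega_{\phi^\circ_\sigma}-\frac bJ\,i\partial\dot\phi^\circ\wedge\dbar\dot\phi^\circ,\qquad\partial\dot\phi_s=\frac{F'}J\,\partial\dot\phi^\circ,\qquad\ddot\phi_s=\frac{F'^2}J\,\ddot\phi^\circ .$$
As $|\partial\dot\phi^\circ|^2=\ddot\phi^\circ$, the eigenvalues of $\omega_{\phi_s}$ relative to $\omega_{\phi_\sigma^\circ}$ are $1,\dots,1,1/J$. So $\omega_{\phi_s}>0$ and $|\partial\dot\phi_s|^2_{\omega_{\phi_s}}=F'^2\ddot\phi^\circ/J=\ddot\phi_s$. Finally $\dot\phi_s(p)=F(0)=0$.
\end{proof}

\section{Varying the Potential}\label{sec:vary}

In this section we allow either family and any $\kappa$. We write $T$ or $T(\phi)$ for the operator $T_N^\kappa$ of the data $(\phi,f_\phi)$. Integrals are with respect to $\omega_\phi^n$, and the constants $C,c>0$ never depend on $N$.

\subsection{Coherent states}

Let $K_N$ be the Bergman kernel. We use the standard estimates
\begin{equation}\label{eq:bergman}
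cN^n\le K_N(z,z)\le CN^n,\qquad|K_N(z,y)|_\phi\le C_lN^n(1+\sqrt N\,d(z,y))^{-l},
\end{equation}
which hold for every $l$ and large $N$, uniformly for $\phi$ in compact subsets of $\HH$ \cite[Chapter 4]{MaMarinescu}. Let $e_z$ be the normalised reproducing kernel, so that $u(z)=K_N(z,z)^{1/2}(u,e_z)_\phi$ in a unit frame at $z$. From \eqref{eq:bergman},
\begin{equation}\label{eq:conc}
\|(T-f(z))e_z\|=O(N^{-1/2}).
\end{equation}
Since $\dim H^0(X,L^N)\le CN^n$, it follows that for each $y\in X$ there are unit eigensections $u_N$ with
\begin{equation}\label{eq:exists}
|u_N(y)|_\phi\ge c\quad\text{and eigenvalues tending to }f(y).
\end{equation}
Also, Cauchy's estimates on balls of radius $1/N$ show that if $u$ and $v$ have bounded norm, then each $C^l$-norm of $\langle u,v\rangle_\phi$ is bounded by a power of $N$.

\subsection{The linearised operator}

Fix $\lambda\in\mathbb R$ and sections $u,v$, and put $W=\langle u,v\rangle_\phi$. When $\phi$ is varied in the direction $\eta$, the variation of $\int(f+\frac\kappa N\Delta f-\lambda)\langle u,v\rangle_\phi\,\omega_\phi^n$ is $\int(\LL\eta)W$, where
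\begin{equation}\label{eq:L}
\LL\eta=\Big(1+\frac\kappa N\Delta\Big)\delta f-\frac\kappa Ng^{j\bar k}g^{l\bar m}\eta_{l\bar k}f_{j\bar m}+\Big(f+\frac\kappa N\Delta f-\lambda\Big)(\Delta-N)\eta .
\end{equation}
Here $\delta f=F'(H)\,\delta H$ is given by \eqref{eq:deltaH}. We extend $\LL$ complex linearly.

\begin{definition}
An \emph{admissible sequence} for $(\phi_0,\lambda_0)$ consists of integers $N_i\to\infty$, potentials $\phi_i\to\phi_0$ in $\UU$ (with the $C^\infty$ topology), and unit eigensections $u_i$ of $T^\kappa_{N_i}(\phi_i)$ whose eigenvalues $\lambda_i$ tend to $\lambda_0$.
\end{definition}

From now on $\phi_0$ denotes such a base point in $\UU$. We usually drop the index $i$, and all statements are for large $i$. Fix a point $z$ with $f_{\phi_0}(z)\neq\lambda_0$. Let $\chi\in C_c^\infty(\mathbb R)$ equal $1$ near $\lambda_0$ and vanish near $f_{\phi_0}(z)$. Given an admissible sequence, put
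\begin{equation}\label{eq:v}
\chi_\lambda(t)=\frac{\chi(t)-1}{t-\lambda},\qquad v=\chi_\lambda(T)e_z,\qquad W=\langle u,v\rangle_\phi .
\end{equation}

\begin{lemma}\label{lem:vary}\
\begin{enumerate}
\item We have $\|v\|\le C$ and $|v(z)|_\phi\ge cN^{n/2}$.
\item For each $l\ge2$ there are $k$ and $C$ such that the following holds. Let $\eta$ be real with $\|\eta\|_{C^k}\le1$. Suppose that for all $|\epsilon|\le1$, every unit eigensection of $T(\phi+\epsilon\eta/N)$ with eigenvalue in $\operatorname{supp}\chi$ has pointwise norm at most $M$ at $z$. Then
$$\Big|\int(\LL\eta)W\Big|\le CN^CM^{1-1/l}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $\chi_\lambda$ are uniformly bounded and uniformly Lipschitz. So $\|v\|\le C$, and by \eqref{eq:conc} $(v,e_z)_\phi$ tends to $1/(\lambda_0-f_{\phi_0}(z))\ne0$. This proves (1).

Write $T_\epsilon=T(\phi+\epsilon\eta/N)$, and let $G(\epsilon)$ be the value of $\chi(T_\epsilon)u$ at $z$, in a frame of unit length for $\phi$. The inner products that occur for $|\epsilon|\le1$ are uniformly equivalent. Expanding $u$ in eigensections of $T_\epsilon$ gives $|G|\le CN^{n/2}M$.

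We can write $T_\epsilon=A_\epsilon^{-1}A'_\epsilon$, where $A_\epsilon$ and $A'_\epsilon$ are Toeplitz operators for the fixed potential $\phi$. The symbol of $A_\epsilon$ is $e^{-\epsilon\eta}\omega^n_{\phi+\epsilon\eta/N}/\omega_\phi^n$, and that of $A'_\epsilon$ is its product with the symbol of $T_\epsilon$. By Proposition \ref{prop:discs}(4), if $k$ is large then the first $l$ derivatives of $T_\epsilon$ are bounded operators, uniformly in $N$. Now $\chi(T_\epsilon)=\int\hat\chi(t)e^{itT_\epsilon}dt$ and $\|e^{itT_\epsilon}\|\le C$. So Duhamel's formula gives $\|G\|_{C^l}\le CN^{n/2}$. By interpolation on $[-1,1]$,
$$|G'(0)|\le C\|G\|_{C^0}^{1-1/l}\|G\|_{C^l}^{1/l}\le CN^{n/2}M^{1-1/l}.$$

It remains to compute $G'(0)$. Since $Tu=\lambda u$ and $\chi(\lambda)=1$, Duhamel's formula shows that the derivative of $\chi(T_\epsilon)u$ at $0$ is $\chi_\lambda(T)\dot Tu$. Hence $G'(0)=K_N(z,z)^{1/2}(\dot Tu,v)_\phi$. Differentiating $((T_\epsilon-\lambda)u,v)_{\phi+\epsilon\eta/N}$ at $0$, and using $(T-\lambda)u=0$ again, gives $(\dot Tu,v)_\phi=N^{-1}\int(\LL\eta)W$.
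\end{proof}

\section{A Dirichlet Principle}\label{sec:dirichlet}

In this section and the next we take the local family and $\kappa=0$. Put $a=\lambda-f$. Then \eqref{eq:deltaH} and \eqref{eq:L} give
\begin{equation}\label{eq:L0}
\LL\eta=Na\eta-\big(a\Delta\eta+\langle\nabla a,\nabla\eta\rangle\big)-\tfrac12F'(H)|D|\eta .
\end{equation}
The bracket is in divergence form, and $|D|$ commutes with functions of $H$. So $\LL$ is symmetric on $X$.

For $0<\lambda<\max f$ the set $\Omega=\{f<\lambda\}$ is a connected, smoothly bounded sublevel set of $H$, and $a$ vanishes simply on $\partial\Omega$. Let $(\cdot,\cdot)_a$ be the $L^2$ product of functions or forms on $\Omega$, using the metric $g$ and the measure $a\,\omega_\phi^n$.

\begin{proposition}\label{prop:coercive}
If $\epsilon_1$ in \eqref{eq:close} is small enough, then for all $W\in C^\infty(X,\mathbb C)$
$$\int_\Omega(\LL W)\overline W\ge(N-C)\|W\|_a^2,$$
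where $C$ is locally bounded in $(\phi,\lambda)$.
\end{proposition}

\begin{remark}
When $n=1$ this holds with $C=0$. Indeed, after writing $a$ as an integral over the Hele-Shaw domains, it says that on each of them the energy of $W$ is at least that of the harmonic function with the same boundary values.
\end{remark}

\begin{proof}
In this proof $c$ denotes constants that depend only on $n$. Integration by parts on $\Omega$ produces no boundary terms, because $a$ vanishes there. From \eqref{eq:D} we get
\begin{equation}\label{eq:stokes}
(\partial\alpha,\partial\beta)_a-(\dbar\alpha,\dbar\beta)_a=\int_\Omega F'(H)\,D\alpha\,\overline\beta .
\end{equation}
From $\int_\Omega|\nabla a|^2|\alpha|^2=-\int_\Omega a\,(|\alpha|^2\Delta a+\langle\nabla a,\nabla|\alpha|^2\rangle)$, and the positivity of $|\nabla a|^2+a$ on $\overline\Omega$, we get
\begin{equation}\label{eq:trace}
\int_\Omega|\alpha|^2\le C\|\alpha\|_a(\|\alpha\|_a+\|d\alpha\|_a).
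\end{equation}
Write $W=W_++W_-$, where $W_+$ is the sum of the Fourier components $W_m$ with $m\ge0$. By \eqref{eq:L0} and \eqref{eq:stokes},
\begin{equation}\label{eq:split}
\begin{split}
\int_\Omega(\LL W)\overline W-N\|W\|_a^2&=\tfrac12\|dW\|_a^2-\tfrac12\int_\Omega F'(H)\,(|D|W)\overline W\\
&=\|\dbar W_+\|_a^2+\|\partial W_-\|_a^2+\re(dW_+,dW_-)_a .
\end{split}
\end{equation}
We must control the last term, which would vanish if $g$ were invariant.

Work in the coordinate $x$. Let $(\cdot,\cdot)_0$ be the product on $1$-forms given by the measure $a\,\omega_\phi^n$ and by $r^2$ times the Euclidean metric. It is invariant, and its norm is within a factor $2$ of $\|\cdot\|_a$. We have $(\cdot,\cdot)_a=(A\,\cdot,\cdot)_0$ and $\dbar=\pi\circ d$ for certain bundle endomorphisms $A$ and $\pi$. By \eqref{eq:close} their Fourier components satisfy
$$\sup|A_k|+\sup|\pi_k|\le c\,\epsilon_1(1+|k|)^{-4}\quad\text{for }k\ne0 .$$
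Let $R=(1+|D|)^{-1}$, acting on functions and on forms. It commutes with $d$. For $m\ge0>m'$ we have $(1+m)(1+|m'|)\le(1+m-m')^2$. So Young's inequality gives
\begin{equation}\label{eq:cross}
\begin{split}
|(dW_+,dW_-)_a|&\le c\,\epsilon_1\sum_{m\ge0>m'}\frac{\|dW_m\|_0\|dW_{m'}\|_0}{(1+m-m')^4}\\
&\le c\,\epsilon_1\|dRW_+\|_0\|dRW_-\|_0 .
\end{split}
\end{equation}

Put $Z=RW_+$. The eigenvalues $r_m$ of $R$ satisfy $|r_m-r_{m+k}|\le|k|r_m$. Thus $\|[\pi,R]\alpha\|_0\le c\,\epsilon_1\|R\alpha\|_0$ for every $1$-form $\alpha$, and so
$$\|\dbar Z\|_0\le\|\dbar W_+\|_0+c\,\epsilon_1\|dZ\|_0 .$$
On the other hand \eqref{eq:stokes}, \eqref{eq:trace} and $m\|Z_m\|_a\le\|W_m\|_a$ give
$$\|dZ\|_a^2=2\|\dbar Z\|_a^2+\sum_{m\ge0}m\int_\Omega F'(H)|Z_m|^2\le2\|\dbar Z\|_a^2+C\|W\|_a(\|W\|_a+\|dZ\|_0).$$
For small $\epsilon_1$ the last two displays yield $\|dRW_+\|_0\le c\|\dbar W_+\|_a+C\|W\|_a$. In the same way $\|dRW_-\|_0\le c\|\partial W_-\|_a+C\|W\|_a$. Substituting in \eqref{eq:cross} and taking $\epsilon_1$ small, we find that \eqref{eq:split} is at least $-C\|W\|_a^2$.
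\end{proof}

\section{Collapse of the Quantum Potential}

Fix $\phi_0\in\UU$ and $0<\lambda_0<\max f$, and let $\Omega_0=\{f_{\phi_0}<\lambda_0\}$. The following function measures how large an eigensection can be made by an arbitrarily small change of the potential.

\begin{definition}
For $z\in X$ let $w(z)\in[-\infty,0]$ be the supremum of
$$\limsup_{i\to\infty}\frac1{N_i}\log|u_i(z_i)|^2_{\phi_i}$$
over all admissible sequences for $(\phi_0,\lambda_0)$ and all sequences $z_i\to z$.
\end{definition}

\begin{proposition}\label{prop:flat}
We have $w\equiv0$ on $\Omega_0$.
\end{proposition}

\begin{proof}
We use Euclidean balls in the chart $B_3\supset\overline\Omega_0$, and write $\avg$ for the average. For a non-zero section $u$ of bounded norm put $\alpha=N^{-1}\log|u|_\phi^2$. Then $\alpha\le o(1)$ and $i\partial\dbar\alpha\ge-\omega_\phi$, so
\begin{equation}\label{eq:submean}
\alpha(y)\le\avg_{B(y,t)}\alpha+Ct^2 .
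\end{equation}
In particular, if $\alpha(y)\ge-o(1)$ and $B'\subset B(y,3t)$ is a ball of radius $t$, then
\begin{equation}\label{eq:subball}
\avg_{B'}\alpha\ge-Ct^2-o(1).
\end{equation}
The constants here depend only on $\phi_0$.\smallskip

\emph{Step 1: $\sup_{\Omega_0}w=0$.} Take $y\in\partial\Omega_0$ and the eigensections \eqref{eq:exists} for $\phi_0$. For small $t$ there is a closed ball of radius $t$ inside $B(y,3t)\cap\Omega_0$. By \eqref{eq:subball} and compactness it contains a point at which $w\ge-Ct^2$.\smallskip

\emph{Step 2: if $t=|y-z|>0$ and $\overline B(z,3t)\subset\Omega_0$, then $w(y)\le w(z)+Ct^2$.} We may assume $w(z)<0$. Let $w(z)<\mu<0$. By the definition of $w$ there is an $m$ with the following property. If $N\ge m$ and $\|\phi'-\phi_0\|_{C^m}<1/m$, then every unit eigensection $u'$ of $T(\phi')$ with eigenvalue within $1/m$ of $\lambda_0$ has $|u'(z)|_{\phi'}^2\le e^{\mu N}$. Choose $\chi$ supported in this interval of eigenvalues.

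Take any admissible sequence and any $y_i\to y$, and define $v$ and $W$ by \eqref{eq:v}. Given $l$, Lemma \ref{lem:vary} applies with $M=e^{\mu N/2}$ and some $k\ge m$, for every real $\eta$ with $\|\eta\|_{C^k}\le1$. As $\LL$ is symmetric, this bounds a negative Sobolev norm:
$$\|\LL W\|_{H^{-k-n-1}}\le CN^Ce^{(1-1/l)\mu N/2}.$$
Every positive Sobolev norm of $\LL W$ is bounded by a power of $N$, because the $\phi_i$ converge in $C^\infty$. Interpolating with a norm of arbitrarily high order, and then letting $l\to\infty$, gives
$$\limsup\frac1N\log\sup_X|\LL W|\le\frac\mu2 .$$
For $0<\theta<1$ the function $a^{-(1-\theta)/(1+\theta)}$ is integrable on $\Omega$. So Proposition \ref{prop:coercive} and H\"older's inequality give
$$\|W\|_a^2\le\sup|\LL W|\int_\Omega|W|\le C\sup|\LL W|\,(\sup|W|)^\theta\,\|W\|_a^{1-\theta}.$$
Letting $\theta\to0$ we conclude that $\limsup N^{-1}\log\|W\|_a^2\le\mu$.

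Now let $\alpha=N^{-1}\log|u|_\phi^2$ and $\beta=N^{-1}\log|v|_\phi^2$, so $\alpha+\beta=N^{-1}\log|W|^2$. On $B'=B(y_i,t)$ the weight $a$ is bounded below, so by Jensen's inequality $\avg_{B'}(\alpha+\beta)\le\mu+o(1)$. By Lemma \ref{lem:vary}(1) we have $\beta(z)\ge-o(1)$, so \eqref{eq:subball} gives $\avg_{B'}\beta\ge-Ct^2-o(1)$. Hence by \eqref{eq:submean}
$$\alpha(y_i)\le\mu+Ct^2+o(1).$$
Taking the supremum over all sequences and letting $\mu\to w(z)$ completes this step.\smallskip

\emph{Step 3.} Divide a segment $[z,y]\subset\Omega_0$ into $j$ equal parts, with $j$ large. By Step 2, $w(y)\le w(z)+C|y-z|^2/j$. So $w$ is locally constant on $\Omega_0$. Since $\Omega_0$ is connected, Step 1 shows that $w=0$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B} and Theorem \ref{thm:A}]
Write $\Lambda=\max f_\phi$, which does not depend on $\phi\in\UU$. Let $B$ belong to a countable basis of non-empty open subsets of $X$, and let $k\ge1$ be an integer. Put
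$$\mathcal O_{B,k}=\{\phi\in\UU:Q_N(k,z)>k\Lambda-1/k\text{ for some }N\ge k\text{ and }z\in B\}.$$
This is open, since each $Q_N(k,z)$ is continuous in $\phi$. We claim it is dense. Let $\phi_0\in\UU$.

Suppose first that $f_{\phi_0}(z)=\Lambda$ for some $z\in B$. Jensen's inequality gives $Q_N(k,z)\ge k(Te_z,e_z)+N^{-1}\log K_N(z,z)$, which tends to $k\Lambda$. So $\phi_0\in\mathcal O_{B,k}$.

Otherwise pick $z\in B$, and pick $\lambda_0<\Lambda$ larger than both $f_{\phi_0}(z)$ and $\Lambda-1/(2k^2)$. By Proposition \ref{prop:flat} we have $w(z)=0$. So there are an admissible sequence and points $z_i\to z$ such that, for infinitely many $i$,
$$k\lambda_i+N_i^{-1}\log|u_i(z_i)|^2_{\phi_i}>k\Lambda-1/k .$$
For large such $i$ we have $\phi_i\in\mathcal O_{B,k}$, which proves the claim.

Now let $\phi$ lie in the residual set $\bigcap_{B,k}\mathcal O_{B,k}$. All eigenvalues are at most $\Lambda$. Hence $Q_N(s,z)-s\Lambda$ is non-increasing in $s$, and for $s\ge0$ it is at most $O(N^{-1}\log N)$. It follows that for all $s\ge0$, all $l$ and all $B$ we have $\sup_{N\ge l}\sup_BQ_N(s,\cdot)\ge s\Lambda$. Thus $Q_\infty(s,\cdot)\equiv s\Lambda$, which is Theorem \ref{thm:B}.

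Countably many of the sets $\UU$ cover $\HH$, and each $f_\phi$ is non-constant. So Theorem \ref{thm:A} follows from Theorem \ref{thm:B} and Lemma \ref{lem:ray}.
\end{proof}

\section{Real-Analytic Data}\label{sec:analytic}

We now take the projective family and any $\kappa$. Proposition \ref{prop:coercive} is no longer available, and in its place we continue $\LL$ into the complexification of $X$.

\subsection{Preliminaries}

Let $\Pi_\ell$ be the projection to the $\ell$-th eigenspace of the Fubini-Study Laplacian, and let $\mathcal A$ be the Banach space of real functions with $\|\eta\|_{\mathcal A}=\sum_\ell e^\ell\|\Pi_\ell\eta\|_{L^2}<\infty$. We recall that a function extends holomorphically to a neighbourhood of $X$ in its complexification if and only if its components decay exponentially \cite{Seeley}. Quantitatively, a bound $M$ on a given neighbourhood implies $\|\Pi_\ell Y\|\le CMe^{-\delta\ell}$ for some $\delta>0$ depending on the neighbourhood, and conversely. In particular the elements of $\mathcal A$ are real-analytic.

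We call a sequence of functions $Y_N$ \emph{moderate} if they extend to a fixed neighbourhood with bounds $e^{CN}$. We call it \emph{negligible} if they extend to a fixed neighbourhood with bounds that decay faster than any exponential in $N$. Both classes are preserved by real-analytic diffeomorphisms and differential operators. For $\phi\in\UU\cap\mathcal A$ they are also preserved by the projection $P$ onto positive frequencies for the circle action. Indeed, after pulling back by $\Gamma$ the action is by isometries of the Fubini-Study metric, so $P$ commutes with each $\Pi_\ell$.\medskip

If $\eta$ has only negative frequencies then $|D|\eta=-D\eta$, and \eqref{eq:D} and \eqref{eq:deltaH} give
$$\delta f=V\eta,\qquad V=V^j\partial_j=g^{j\bar k}f_{\bar k}\partial_j .$$
So on such $\eta$ the operator $\LL$ agrees with a differential operator $\LL_-$. Likewise it agrees with a differential operator $\LL_+$ on non-negative frequencies. Taking transposes with respect to $\omega_\phi^n$,
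\begin{equation}\label{eq:transpose}
\LL^t=P\LL_-^t+(1-P)\LL_+^t .
\end{equation}
Give both $N$ and each derivative weight one. From \eqref{eq:L},
\begin{equation}\label{eq:principal}
\LL_-^t=-\Big(\lambda-f+\frac\kappa NV\Big)\Delta+(\text{terms of weight at most }1).
\end{equation}

For $\beta$ real-analytic near $p=0$ let $\beta(z,\bar y)$ be its holomorphic extension, and put $\beta^0(z)=\beta(z,0)$. With $\rho=\log(1+|z|^2)+\phi$, define near $0$
\begin{gather*}
\xi_j=\rho_j-(\rho_j)^0,\qquad\xi_{\bar k}=\rho_{\bar k}(0)-(\rho_{\bar k})^0,\qquad S_0=\rho+\rho(0)-2\re\rho^0,\\
S_1=f-f^0+\kappa(V^j)^0\xi_j,\qquad S_2=(g^{j\bar k})^0\xi_j\xi_{\bar k}.
\end{gather*}
Both $S_0$ and $-S_2$ equal $g_{j\bar k}(0)z^j\bar z^k+O(|z|^3)$. When $\phi=0$ we have $H=|z|^2/(1+|z|^2)$, $f^0=0$ and $(V^j)^0=z^j$, so that
$$S_1=(1+\kappa)H-\tfrac14H^2 .$$
This has a non-zero $4$-jet at $0$, whatever the value of $\kappa$. The $4$-jet depends continuously on $\phi$. So there is an open ball $\mathcal V\subset\UU\cap\mathcal A$ about $0$ in $\mathcal A$ on which $S_1\not\equiv0$.

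\subsection{Failure at the source of the flow}

For integers $s,k\ge1$ consider the relatively closed set
$$\mathcal C_{s,k}=\{\phi\in\mathcal V:Q^\kappa_N(s,p)\le1\text{ for all }N\ge k\}.$$

\begin{proposition}\label{prop:analytic}
There is no $\phi\in\mathcal V$ that, for every $s$, lies in the interior of some $\mathcal C_{s,k}$.
\end{proposition}

\begin{proof}
Suppose $\phi$ is such a potential. Choose $r_0$ so that $\rho$, $f$ and $g^{j\bar k}$ extend holomorphically to $|z|,|y|<2r_0$. Choose $z_0$ with $|z_0|<r_0/2$ at which $S_0>0$, $S_1S_2\ne0$ and $\lambda_0:=f(z_0)>0$. Let $u=u_N$ be the eigensections \eqref{eq:exists} at $z_0$; they form an admissible sequence with constant potential. Take $\chi$ supported in $(\lambda_0/2,\infty)$, and define $v$ and $W$ by \eqref{eq:v} with $z=p$. Put $Y=\LL_-^tW$. We estimate $Y^0$ in two ways.\smallskip

\emph{Upper bound.} Fix $s$. For $N$ large and $\phi'$ near $\phi$ in $\mathcal A$, a unit eigensection of $T(\phi')$ with eigenvalue at least $\lambda_0/2$ has squared norm at most $e^{N(1-s\lambda_0/2)}$ at $p$. Apply Lemma \ref{lem:vary} with $l=2$. As $s$ is arbitrary and $W$ does not depend on it, we get
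$$\Big|\int\eta\,\LL^tW\Big|\le\epsilon_N\|\eta\|_{\mathcal A}\quad\text{for all }\eta\in\mathcal A,$$
where $\epsilon_N$ decays faster than any exponential.

In a local frame $W$ extends as $u(z)\overline{v(y)}e^{-N\rho(z,\bar y)}$, so $W$ is moderate. By \eqref{eq:transpose} so is $Y'=(\LL^tW)\,\omega_\phi^n/\omega^n$. Thus $\|\Pi_\ell Y'\|$ is bounded both by $C\epsilon_Ne^\ell$ and by $e^{CN-\delta\ell}$. Taking a geometric mean, with small weight on the first bound, shows that $Y'$ is negligible. Hence $PY=P\LL^tW$ is negligible.

In the coordinate $x$, the Taylor series of $Y-PY$ at $0$ contains only monomials $x^I\bar x^J$ with $|I|\le|J|$. So on the submanifold $\{\bar x=0\}$ of the complexification it is constant, equal to $Y(p)$. The components of $\Gamma$ contain only monomials with $|I|>|J|$, because $\Gamma(e^{i\theta}x)=\gamma_x(e^{i\theta})$ and $\gamma_x(0)=0$. Therefore $\overline\Gamma$ vanishes on $\{\bar x=0\}$, and near the origin this submanifold coincides with $\{\bar y=0\}$.

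It follows that $Y^0-Y(p)$ decays faster than any exponential on some fixed ball about $0$. It is holomorphic and bounded by $e^{CN}$ on $B_{r_0}$. So by Hadamard's three circles theorem it tends to zero on $B_{r_0/2}$. As $|Y(p)|\le CN^C$, we obtain
\begin{equation}\label{eq:upper}
\sup_{B_{r_0/2}}|Y^0|\le CN^C .
\end{equation}

\emph{Lower bound.} Let $z_N$ be a maximum point on $X$ of $|u|_\phi\,e^{-\sqrt N\,d(\cdot,z_0)}$. Since $|u(z_0)|_\phi\ge c$ and $|u|_\phi\le CN^{n/2}$, we have $z_N\to z_0$ and $|u(z_N)|_\phi\ge c$. By the triangle inequality $|u|_\phi\le C|u(z_N)|_\phi$ on the ball of radius $N^{-1/2}$ about $z_N$. So in the local frame the holomorphic function $u(z)\exp(-N\rho_j(z_N)(z-z_N)^j)$ is bounded by $C|u(z_N)|$ on this ball. Cauchy's estimates then give, for each multi-index $I$,
$$\partial^Iu(z_N)=N^{|I|}\big((\partial\rho(z_N))^I+O(N^{-1/2})\big)\,u(z_N).$$
The same holds for $v$ at $p$, because $|v|_\phi\le C|v(p)|_\phi$ everywhere by Lemma \ref{lem:vary}(1).

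Thus, at the point $(z,\bar y)=(z_N,0)$ and to leading order, $\partial_j$ and $\partial_{\bar k}$ act on $W$ as multiplication by $N\xi_j$ and $N\xi_{\bar k}$. Since $\lambda\to f(z_0)$, equation \eqref{eq:principal} gives
$$Y^0(z_N)=-N^2\big(S_1(z_0)S_2(z_0)+o(1)\big)\,W^0(z_N).$$
But
$$|W^0(z_N)|=|u(z_N)|_\phi\,|v(p)|_\phi\,e^{NS_0(z_N)/2}$$
grows exponentially. This contradicts \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Suppose $\phi\in\mathcal V$ has $\limsup_NQ_N^\kappa(s,p)<1$ for every integer $s\ge1$. Then for each $s$ it lies in some $\mathcal C_{s,k}$, so by Proposition \ref{prop:analytic} it lies on the boundary of one of these sets. The union of these boundaries is meagre. Hence for a residual set of $\phi\in\mathcal V$ there is an $s_0$ with $\limsup_NQ_N^\kappa(s_0,p)\ge1$.

Now $Q_N^\kappa(\cdot,p)$ is convex and $Q_N^\kappa(0,p)\to0$. So $\limsup_NQ^\kappa_N(s,p)\ge s/s_0$ for all $s\ge s_0$. On the other hand $\phi$ and $f_\phi$ are real-analytic, and by Lemma \ref{lem:ray} the geodesic is smooth for all $s\ge0$ with $\phi_s(p)-\phi(p)=0$.
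\end{proof}

\section{An extension}

It is also common to define the inner products using a fixed volume form $dV$ in place of $\omega_\phi^n$, and to keep the symbol $f$. Theorem \ref{thm:C} remains true for this quantisation when $dV$ is real-analytic. The estimates \eqref{eq:bergman} and Lemma \ref{lem:vary} are unchanged, except that $W$ is multiplied by $dV/\omega_\phi^n$ and $\LL\eta=\delta f+N(\lambda-f)\eta$. Then $\LL_-^t=N(\lambda-f)-V-\Delta f$. So the lower bound in Proposition \ref{prop:analytic} becomes $Y^0(z_N)=N(S_1(z_0)+o(1))W^0(z_N)$, with $S_1$ computed for $\kappa=-1$, and the rest of the proof is the same.

We do not know whether the complete collapse in Theorem \ref{thm:A} also occurs for these other quantisations, since Proposition \ref{prop:coercive} uses the form of \eqref{eq:L0}. It would also be interesting to have an explicit counterexample, as ours are found by a category argument.

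\appendix
\section{Construction of the Harmonic Discs}

\begin{proof}[Proof of Proposition \ref{prop:discs}]
Write $h_x=x+\nu$, where $\nu\in H^1(S^1,\mathbb C^n)$ has only positive frequencies. Let $P_-$ be the projection onto negative frequencies. The function $\varrho_z(\zeta,h_x)=\overline{h_x}+\Psi_z(\zeta,h_x)$ extends holomorphically if and only if
\begin{equation}\label{eq:fixed}
\overline\nu=-P_-\Psi_z(\zeta,x+\nu).
\end{equation}
The space $H^1(S^1)$ is a Banach algebra contained in $C^0$. Fix $c_0$ so that $\|\nu\|_{H^1}\le c_0$ implies $|\nu|\le1/2$. If $\|\Psi\|_{C^3}$ is small then \eqref{eq:fixed} is the fixed point equation of a contraction of this ball, with constant at most $1/2$. This gives existence and uniqueness.

For regularity, replace $\Psi(\zeta,z)$ by $(\Psi+\epsilon\Psi')(e^{i\theta}\zeta,z)$. By uniqueness this replaces $h_x(\zeta)$ by $h^\epsilon_x(e^{i\theta}\zeta)$. The right side of \eqref{eq:fixed} is then a smooth function of $(x,\theta,\epsilon,\nu)$ with values in $H^1$. Each of its derivatives is bounded in terms of finitely many derivatives of $\Psi$ and $\Psi'$, and it is real-analytic if they are. By the implicit function theorem the fixed point has the same properties as a function of $(x,\theta,\epsilon)$. Evaluating at $\zeta=1$ shows that $h_x^\epsilon(e^{i\theta})$ has them too, and Poisson extension gives smoothness on $B_2\times\overline\DD$. Implicit differentiation also shows that $\nu$ is small in $C^l$ when $\Psi$ is small in $C^k$. So for suitable $k_0$ and $\epsilon_0$ each map $x\mapsto h_x(\tau)$ is $C^1$-close to the identity. This proves (1) and (4).

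Let $q_x(\tau)$ be the holomorphic extension of $\varrho_z(\zeta,h_x(\zeta))$, and let $\delta$ be a real derivative in $x$. By definition $\delta[\Phi(h_x(\tau),\tau)]$ is the harmonic extension of $2\re(q_x\cdot\delta h_x)$, and this function is already harmonic in $\tau$. Hence
\begin{equation}\label{eq:q}
\Phi_z(h_x(\tau),\tau)=q_x(\tau).
\end{equation}
The same calculation with $\partial_\epsilon$ in place of $\delta$, together with \eqref{eq:q}, gives (3).

Finally, $\Phi$ is $C^2$-close to $|z|^2$, so it is strictly plurisubharmonic in $z$. Let $e$ be the tangent vector to a graph. By \eqref{eq:q} each $\Phi_{z_j}$ is holomorphic along the graph, which says that $\partial\dbar\Phi(\partial_{z_j},\bar e)=0$. Since $\Phi$ is harmonic along the graph we also have $\partial\dbar\Phi(e,\bar e)=0$. The vectors $\partial_{z_j}$ and $e$ span the tangent space, so $e$ lies in the kernel. This proves (2).
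\end{proof}

\end{document}
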